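\documentclass{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\IO}{\mathbb{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ra}{R_{\mathrm a}}
\newcommand{\Na}{N_{\mathrm a}}
\newcommand{\Topt}{T_{\mathrm{opt}}}
\newcommand{\Lh}{\hat L}
\newcommand{\Wb}{\overline{W}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\allowdisplaybreaks

\begin{document}
\title{The Exact Noncoherent Capacity Pre-log of the MIMO Channel with Generic Temporally Correlated Fading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the noncoherent capacity pre-log of the temporally correlated Rayleigh block-fading MIMO channel for almost every coloring matrix. The result holds for all numbers $T$ and $R$ of transmit and receive antennas, all block lengths $L$, and all correlation ranks $Q$. For $T\geq2$, the pre-log was known when $T<L/Q$ and $R\geq T(L-1)/(L-TQ)$. Outside this range, we show that the lower bound of Koliander \emph{et al.} can fail to be tight, by an amount that can approach $1/3$. The missing degrees of freedom are obtained with inputs that align the signals of the transmit antennas at some of the receive antennas. A matching converse shows that no other input does better.
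\end{abstract}

\section{Introduction}

We study the high-SNR capacity of a multiple-input multiple-output (MIMO) channel whose fading statistics are known to both terminals, while its realizations are known to neither. The fading follows the temporally correlated block-fading model of Liang and Veeravalli \cite{LV}. It is independent from one block of $L$ time slots to the next, and within a block each of the $TR$ links has a covariance matrix of rank $Q$. These covariances are described by a \emph{coloring matrix}. The quantity of interest is the pre-log $\chi$, the limiting ratio of capacity to the logarithm of the signal-to-noise ratio (SNR).

The pre-log is known for constant block fading \cite{ZT}, for one link \cite{LV}, and, under a mild condition on the covariance, for one transmit antenna \cite{SIMO}. Achievability results for several transmit antennas appear in \cite{Kol12,Kol14,KZ}. Koliander, Riegler, Durisi, Morgenshtern, and Hlawatsch \cite[Proposition~1]{Kol12} proved that for $T\leq R$ and almost all (a.a.)\ coloring matrices,
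\begin{equation}\label{eq:old}
L\chi\geq\min\{T(L-1),\,R(L-TQ)\}.
\end{equation}
Their main theorem optimizes \eqref{eq:old} over the number of antennas in use. The converse $L\chi\leq T(L-1)$ of \cite{Kol14} shows that the result is tight if $T<L/Q$ and $R\geq T(L-1)/(L-TQ)$. For the other parameters, the bounds in \cite{Kol14} do not meet.

In this paper, we find $\chi$ for all $T$, $R$, $L$, and $Q$. The two terms in \eqref{eq:old} count input dimensions and output dimensions that the fading leaves free. When the first term is larger, its surplus can be traded. Imposing $L-TQ+1$ equations on the input makes the fading subspaces of the transmit antennas linearly dependent at one receive antenna, which frees one output dimension there. We show that the best such trade gives the pre-log.

Several of our tools are borrowed. The passage from one surjective tangent map to a.a.\ coloring matrices follows the feasibility theory of interference alignment \cite{BCT,RLL,GBS}. The converse starts from the duality bound \cite{LM}, with an output density in the spirit of Shtarkov \cite{Sht}, and from a volume estimate of the kind studied in \cite{YC}; B\'ezout's theorem was already applied to this channel in \cite{Kol12}. We then pass to power series, as is done for singularity exponents \cite{Mus}, and exploit genericity through derivations, a device from transcendence theory \cite{Ax}. The main work is to bound the cost of alignment when the entries of the input lie at many different power levels.

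Section~\ref{sec:model} describes the channel and Section~\ref{sec:main} states the result. Achievability is proved in Section~\ref{sec:ach} and the converse in Sections~\ref{sec:conv} and~\ref{sec:cost}. Three appendices complete the proofs.

\emph{Notation}: We write $[M\!:\!N]=\{M,\dots,N\}$ and $a^+=\max\{a,0\}$. Sans serif letters are random. The all-one vector is $\one$, the indicator vector of a set $\mc S$ is $\one_{\mc S}$, and $\circ$ is the entrywise product. Inequalities and minima of vectors are taken entrywise. For a space of vectors, or the row space of a matrix, $\rk_{\mc S}$ denotes the dimension of its projection onto the coordinates in $\mc S$.

\section{System Model}\label{sec:model}

Let $L\geq2$ and $1\leq Q\leq L$. In each block, receive antenna $r\in[1\!:\!R]$ observes
\[
\mathsf y_r=\sum_{t=1}^T\diag(Z_{r,t}\mathsf s_{r,t})\,\mathsf x_t+\mathsf n_r\in\IC^L .
\]
The matrices $Z_{r,t}\in\IC^{L\times Q}$ are deterministic and form the coloring matrix $Z\in\IC^{RL\times TQ}$. The entries of the $\mathsf s_{r,t}$ and $\mathsf n_r$ are i.i.d.\ $\mc{CN}(0,1)$, independent of the input, and drawn anew in each block. We absorb the SNR $\rho$ into the input, so that the power constraint of \cite{Kol12} reads $\mathbb E\|\mathsf x\|^2\leq\rho L$. With
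\[
B_r(x)=\big(\diag(x_1)Z_{r,1}\ \cdots\ \diag(x_T)Z_{r,T}\big)\in\IC^{L\times TQ}
\]
and $B(x)=\diag(B_1(x),\dots,B_R(x))$, the channel is
\[
\mathsf y=B(\mathsf x)\mathsf s+\mathsf n .
\]
Its capacity is $C(\rho)=L^{-1}\sup I(\mathsf x;\mathsf y)$, and $\chi=\lim_{\rho\to\infty}C(\rho)/\log\rho$.

\section{The Capacity Pre-log}\label{sec:main}

The two terms in \eqref{eq:old} coincide at $T=\Topt\triangleq RL/(L+RQ-1)\leq R$. Define
\begin{gather*}
m\triangleq\lfloor\Topt\rfloor+1,\qquad e\triangleq(L-mQ)^+,\\
\Ra\triangleq\bigg\lfloor\frac{m(L-1)-Re}{e+2}\bigg\rfloor .
\end{gather*}
Since $m>\Topt$, we have $Re<m(L-1)$. Let
\[
D\triangleq\begin{cases}
T(L-1),&T<m,\\
R(L-Q),&m=1,\\
\max\{(m-1)(L-1),\,Re+\Ra\},&T\geq m\geq2.
\end{cases}
\]
Our main result rests on two propositions.

\begin{pro}\label{pro:ach}
If $T=m\geq2$ and $Re+\Ra>(m-1)(L-1)$, then $\liminf_{\rho\to\infty} LC(\rho)/\log\rho\geq Re+\Ra$ for a.a.\ $Z$.
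\end{pro}
\begin{IEEEproof}See Section~\ref{sec:ach}.\end{IEEEproof}

\begin{pro}\label{pro:conv}
If the entries of $Z$ are algebraically independent over $\mathbb Q$, then $LC(\rho)\leq D\log\rho+O(\log\log\rho)$.
\end{pro}
\begin{IEEEproof}See Section~\ref{sec:conv}.\end{IEEEproof}

\begin{theorem}\label{thm}
For all $T$, $R$, $L$, $Q$ and a.a.\ coloring matrices $Z$, the pre-log exists and equals
\[
\chi=D/L .
\]
\end{theorem}
\begin{IEEEproof}
There are countably many rational polynomials, so Proposition~\ref{pro:conv} applies to a.a.\ $Z$. For the lower bound we may leave transmit antennas unused. Applying \eqref{eq:old} with $\min\{T,m-1\}$ antennas gives $T(L-1)$ or $(m-1)(L-1)$. If $m=1$, applying it with one antenna gives $R(L-Q)$. Proposition~\ref{pro:ach} covers the remaining case.
\end{IEEEproof}

\begin{remark}
The bound in \cite[Theorem~1]{Kol12} is $D/L$ with $\Ra$ replaced by $0$. It is therefore not tight exactly when $T\geq m\geq2$, $\Ra\geq1$, and $Re+\Ra>(m-1)(L-1)$. In this case $\Ra$ is the number of receive antennas at which we align.
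\end{remark}

\begin{remark}
For $T=R=Q=2$ and $L=8$, we obtain $\chi=9/8$, whereas \cite{Kol12} gives $1$. For $T\geq 2$, $L=TQ+1$, and $R=(T-1)(L-1)$, the gain is $\lfloor(L-1)/3\rfloor/L$, which tends to $1/3$ as $L$ grows.
\end{remark}

\begin{remark}
Transmit antennas beyond the first $m$ do not increase the pre-log.
\end{remark}

\begin{remark}
The theorem makes no claim about special coloring matrices, such as those in which all $Z_{r,t}$ coincide.
\end{remark}

\section{Proof of Proposition \ref{pro:ach}}\label{sec:ach}

The hypothesis forces $e\geq1$, because $e=0$ gives $\Ra\leq m(L-1)/2\leq(m-1)(L-1)$. Thus $L=mQ+e$. With $\Na\triangleq\Ra(e+1)$ and $R'\triangleq R-\Ra$, we have
\begin{equation}\label{eq:count}
R'e+2\Na\leq m(L-1),\quad R'e+\Na>(m-1)(L-1).
\end{equation}
Hence $\Na<L-1$ and $R'e>(m-2)(L-1)$, so that $R'\geq m-1$.

\begin{definition}
A triple $(Z,x,s)$ is \emph{regular} if $B_r(x)$ has rank $mQ-1$ for $r\leq\Ra$ and rank $mQ$ for $r>\Ra$, and if the linear map
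\begin{equation}\label{eq:tan}
\xi\mapsto\Big(\big(W_rB_r(\xi)s_r\big)_{r\leq R},\ \big(W_rB_r(\xi)u_r\big)_{r\leq\Ra}\Big)
\end{equation}
is onto. Here the rows of $W_r$ form a basis of the left kernel of $B_r(x)$, and $u_r$ spans its right kernel.
\end{definition}

\begin{lemma}\label{lem:reg}
A regular triple exists.
\end{lemma}
\begin{IEEEproof}See Appendix A.\end{IEEEproof}

Near a regular triple, the rank condition for $r\leq\Ra$ is the vanishing of a Schur complement, whose differential in $x$ is $\xi\mapsto W_rB_r(\xi)u_r$. By the implicit function theorem, every nearby $Z$ also belongs to a regular triple. The set of $Z$ that belong to a regular triple is constructible by Chevalley's theorem. Since it has an interior point, its complement lies in a proper algebraic subset and is a null set.

Fix a regular triple. Near $x$, the rank conditions define a complex manifold $\mc V$, whose tangent space is the kernel of the second component of \eqref{eq:tan}. Surjectivity of \eqref{eq:tan} then says that $(x',s')\mapsto B(x')s'$, as a map from $\mc V\times\IC^{RmQ}$ to $\IC^{RL}$, is a submersion at $(x,s)$. Let $\mathsf x_0$ be uniform on a small coordinate ball of $\mc V$. By analyticity the map is a submersion almost everywhere over this ball, so $\bar{\mathsf y}=B(\mathsf x_0)\mathsf s$ has a density $p$.

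Send $\mathsf x=c\sqrt\rho\,\mathsf x_0$, with a constant $c>0$ that meets the power constraint. For large $M$, let $P_M$ be the probability of the event $\{p(\bar{\mathsf y})\leq M\}$. Given this event, $\bar{\mathsf y}$ has a bounded density. Given its complement, the entropy of $\mathsf y$ is at least $h(\mathsf n)$. Conditioning thus gives $h(\mathsf y)\geq P_MRL\log\rho-O(1)$. The rank conditions give
\[
h(\mathsf y\,|\,\mathsf x)\leq(RmQ-\Ra)\log\rho+O(1).
\]
Since $P_M\to1$ as $M\to\infty$, the proposition follows.

\section{Proof of Proposition \ref{pro:conv}}\label{sec:conv}

From now on the entries of $Z$ are algebraically independent. In particular, any $Q$ rows of $Z_{r,t}$ are linearly independent. Let $\mathfrak F$ be the family of all minors of positive order of $B_1(x),\dots,B_R(x)$. These are nonzero polynomials in $x$. Each is homogeneous in the variables of any one slot and of any one antenna, and the minors of order one are multiples of the coordinates $x_{t,\ell}$.

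\subsection{Reduction to Power Series}

Let $\IK$ be the field of formal series $\sum a_\nu\eps^\nu$ with complex coefficients and well-ordered sets of real exponents. Let $v$ denote the lowest exponent, and let $\IO=\{a:v(a)\geq0\}$. Vectors and matrices over $\IO$ are called \emph{integral}, and a bar denotes their constant term. For $q\in\mathbb R^L$ we write $\eps^q=\diag(\eps^{q_1},\dots,\eps^{q_L})$.

A \emph{lattice} is the $\IO$-span of a basis of a $\IK$-vector space. For lattices $\mc N\subseteq\mc M$, the index $[\mc M:\mc N]$ is the valuation of the determinant of a change of basis from $\mc M$ to $\mc N$. We use the usual linear algebra over $\IO$: matrices have a Smith normal form, and the index is a length of $\mc M/\mc N$, which is additive and does not grow on passing to subquotients.

An \emph{arc} is a pair $(x,s)$ of vectors of convergent Puiseux series in $\eps$ such that $s$ is integral and $f(x)\neq0$ for all $f\in\mathfrak F$. For an arc, define the lattices
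\begin{align*}
\Lambda&=\{\xi: v(df_x(\xi\circ x))\geq v(f(x))\ \ \forall f\in\mathfrak F\}\subseteq\IO^{TL},\\
\mc L(q)&=\textstyle\bigoplus_r\big(\eps^q\IO^L+B_r(x)\IO^{TQ}\big).
\end{align*}
By homogeneity, $\Lambda$ does not change when slots or antennas of $x$ are rescaled. With $G\xi\triangleq B(\xi\circ x)s$, let
\[
\varphi(x,s,q)\triangleq[\mc L(q)+G\Lambda:\mc L(q)].
\]
Informally, $\Lambda$ consists of the relative input perturbations that preserve the size of every minor, and $\varphi$ measures how many of them can be resolved when slot $\ell$ has noise amplitude $\eps^{q_\ell}$.

\begin{lemma}\label{lem:arc}
There is a number $\Delta\geq0$ such that
\begin{enumerate}
\item[(a)] $LC(\rho)\leq\Delta\log\rho+O(\log\log\rho)$;
\item[(b)] $\varphi(x,s,q)\leq\Delta\max_{t,\ell}(q_\ell-v(x_{t,\ell}))^+$ for every arc and every rational $q$;
\item[(c)] some arc satisfies $\varphi(x,s,\one)=\Delta$ and $\min_tv(x_{t,\ell})=0$ for all $\ell$.
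\end{enumerate}
\end{lemma}
\begin{IEEEproof}See Appendix B.\end{IEEEproof}

We must show that $\Delta\leq D$. Fix the arc in (c), and write $B_r=B_r(x)$ and $\alpha_{t,\ell}=v(x_{t,\ell})$. Antenna $t$ \emph{leads} slot $\ell$ if $\alpha_{t,\ell}=0$, and it is \emph{strong} if it leads at least $Q$ slots. The columns of $\bar B_r$ that belong to a strong antenna are linearly independent. The set of antennas \emph{active} in slot $\ell$ at depth $\nu$ is $\mc E_\ell(\nu)=\{t:\alpha_{t,\ell}<\nu\}$, and $n_\ell(\nu)=|\mc E_\ell(\nu)|$. A \emph{profile} is a vector $q\in[0,1]^L$.

For $q\geq0$ and row vectors $w\in\IK^{L}$, define
\begin{align*}
\mc W_r(q)&=\{w: wB_r\text{ and }w\eps^q\text{ are integral}\},\\
\Wb_r(q)&=\{\overline{w\eps^q}:w\in\mc W_r(q)\},\\
\Kb_r(q)&=\{\bar u: u\text{ and }\eps^{-q}B_ru\text{ are integral}\},\\
o_r(q)&=[\mc W_r(q):\mc W_r(0)].
\end{align*}
The spaces $\Wb_r(q)\subseteq\IC^L$ and $\Kb_r(q)\subseteq\IC^{TQ}$ are approximate left and right kernels. Both have codimension $\gamma_r(q)$, the number of Smith entries of $\eps^{-q}B_r$ with negative valuation. As $q$ increases, $\Kb_r(q)$ shrinks, and it is annihilated by row $\ell$ of $\bar B_r$ whenever $q_\ell>0$. Since $\bigoplus_r\mc W_r(q)$ is the dual of $\mc L(q)$,
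\begin{equation}\label{eq:cut0}
\Delta\leq\varphi(x,s,q)+\textstyle\sum_r\big(o_r(\one)-o_r(q)\big)
\end{equation}
for every profile $q$. Slot $\ell$ is \emph{touched} by a subspace of $\IC^L$ if the subspace does not vanish in coordinate $\ell$. We record two facts.

\emph{(F1)} If $w\in\mc W_r(q)$ and $\min_\ell v(w_\ell x_{t,\ell})<0$, then this minimum is attained in at least $Q+1$ slots, and $t\in\mc E_\ell(q_\ell)$ in each of them. Indeed, the leading coefficients form a nonzero left null vector of $Z_{r,t}$.

\emph{(F2)} If $q$ is positive on $\mc S$, then for small $\delta>0$,
\[
o_r(q)-o_r(q-\delta\one_{\mc S})=\delta\rk_{\mc S}\Wb_r(q).
\]
This follows from the Smith form of the map that sends $w\in\mc W_r(q)$ to the $\mc S$-coordinates of $w\eps^q$. It remains true when all the lattices $\mc W_r(q)$ are intersected with a fixed subspace $\mc U$ of $\IK^L$.

\subsection{Two Upper Bounds on $\Delta$}

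\begin{lemma}\label{lem:cover}
Suppose that $t\in\mc A$ or $\ell\in\mc S$ whenever $t$ leads $\ell$. Then
$\Delta\leq|\mc A|(L-1)+\sum_r\rk_{\mc S}\Wb_r(\one)$.
\end{lemma}
\begin{IEEEproof}
Let $\delta>0$ be small and rational, and let $q=\one-\delta\one_{\mc S}$. Split $G=G_{\mc A}+G'$ into the contributions of the antennas inside and outside $\mc A$. If $\xi$ is integral and constant across slots, then $G_{\mc A}\xi\in\mc L(q)$. Modulo $\mc L(q)$, we may therefore replace $G_{\mc A}$ on $\Lambda$ by a map $G^\circ$ of rank at most $|\mc A|(L-1)$, obtained by subtracting $\xi_{t,1}$ from each $\xi_{t,\ell}$.

In bases of $\Lambda$ and $\mc L(q)$, the number $-\varphi(x,s,q)$ is the least valuation of a minor of $G^\circ+G'$, the empty minor included. Each minor of $aG^\circ+G'$ is a polynomial in $a$ of degree at most $|\mc A|(L-1)$. For generic $c\in\IC$, its valuation at $a=c\eps^\delta$ thus exceeds its valuation at $a=1$ by at most $\delta|\mc A|(L-1)$.

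Now multiply $x_t$ by $\eps^\delta$ and $s_{r,t}$ by $c$ for all $t\in\mc A$ and all $r$. This gives an arc $(x',s')$ with the same $\Lambda$ and a smaller $\mc L(q)$. Hence
\[
\varphi(x,s,q)-\delta|\mc A|(L-1)\leq\varphi(x',s',q)\leq(1-\delta)\Delta,
\]
by Lemma~\ref{lem:arc}(b). Combine this with \eqref{eq:cut0} and (F2).
\end{IEEEproof}

Let $d_r=\dim\Wb_r(\one)$. Taking all slots in Lemma~\ref{lem:cover} gives $\Delta\leq\sum_rd_r$. By (F1), we may also take for $\mc A$ the strong antennas and for $\mc S$ the slots touched by no $\Wb_r(\one)$. Thus there are at least $\Delta/(L-1)$ strong antennas. If there is one, then $\gamma_r(\one)\geq Q$ and $d_r\leq L-Q$. This settles the cases $T<m$ and $m=1$.

Assume henceforth that $T\geq m\geq2$ and, for a contradiction, that $\Delta>D$. Then \emph{at least $m$ antennas are strong}. Put
\[
k_r=d_r-e,\quad k_0=D+1-Re,\quad g=m(L-1)-D .
\]
The above and the definition of $D$ give $\gamma_r(\one)\leq mQ-k_r$, $k_r\leq(m-1)Q$, and
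\begin{equation}\label{eq:k}
\textstyle\sum_rk_r\geq k_0,\quad(e+1)k_0\geq g,\quad1\leq g\leq L-1 .
\end{equation}
The middle inequality is equivalent to $(e+2)k_0>m(L-1)-Re$, which holds because $k_0\geq\Ra+1$.

We next quantify the cost of alignment. Let $\mc B(q)$ be the lattice of $L\times TQ$ matrices whose entries in slot $\ell$ and antenna $t$ have valuation at least $\max\{\alpha_{t,\ell},q_\ell\}$. Let $\Gamma_r\subseteq\mc B(0)$ be the lattice of matrices $E$ such that, for every minor of $B_r$, the derivative in direction $E$ has valuation at least that of the minor. Define
\[
c_r(q)=[\mc B(0):\Gamma_r+\mc B(q)].
\]
Both $c_r$ and $o_r$ are nondecreasing and Lipschitz, and they vanish at $0$.

\begin{lemma}\label{lem:cut}
For every profile $q$ and every slot $\ell_0$,
\[
\Delta\leq\sum_{\ell\neq\ell_0}\int_0^{q_\ell}\!n_\ell(\nu)\,d\nu-\sum_r\big(c_r(q)+o_r(q)-o_r(\one)\big).
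\]
\end{lemma}
\begin{IEEEproof}
We claim that $\xi\mapsto(B_r(\xi\circ x))_r$ maps $\IO^{TL}$ onto $\bigoplus_r\mc B(0)/\Gamma_r$. Let $z$ be an entry of $Z$. By algebraic independence, there is a derivation $\partial$ of $\IC$ with $\partial z=z$ that kills the other entries. Acting on coefficients, it extends to a derivation of $\IK$ with $v(\partial a)\geq v(a)$. Applying it to the minors shows that $\partial B_r\in\Gamma_r$ for all $r$. Moreover,
\[
\partial B_r=B_r(\xi\circ x)+E_r,\qquad\xi_{t,\ell}=\partial x_{t,\ell}/x_{t,\ell}\in\IO,
\]
where $(E_r)_r$ retains only the entry of $(B_r)_r$ that contains $z$. So $(E_r)_r$ lies in the image. These tuples generate $\bigoplus_r\mc B(0)$, which proves the claim.

Let $\Lambda_q$ be generated by the integral $\xi$ that are constant across slots and the integral $\xi$ with $v(\xi_{t,\ell}x_{t,\ell})\geq q_\ell$ for all $t,\ell$. The index $[\IO^{TL}:\Lambda_q]$ is at most the first sum in the lemma. The $r$th component of the map above sends $\Lambda+\Lambda_q$ into $\Gamma_r+\mc B(q)$, so $[\IO^{TL}:\Lambda+\Lambda_q]\geq\sum_rc_r(q)$. Finally, $G\Lambda_q\subseteq\mc L(q)$ gives $\varphi(x,s,q)\leq[\Lambda+\Lambda_q:\Lambda_q]$. Now use \eqref{eq:cut0}.
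\end{IEEEproof}

Define profiles by $q^{(i)}_\ell=\max\{\nu\in[0,1]:n_\ell(\nu)\leq i\}$, so that $q^{(T)}=\one$. Let $\pi_i=m/i-m/(i+1)$ for $m\leq i<T$, and $\pi_T=m/T$. Set
\begin{align*}
\Xi_r&=\sum_{i=m}^T\pi_i\big(c_r(q^{(i)})+o_r(q^{(i)})-o_r(\one)\big),\\
\zeta(q)&=\sum_\ell\int_0^{q_\ell}(m-n_\ell(\nu))^+d\nu,\qquad\zeta=\zeta(\one).
\end{align*}
Average Lemma~\ref{lem:cut} over the $q^{(i)}$ with weights $\pi_i$. This turns the integrand into $\min\{n_\ell(\nu),m\}$. Choosing for $\ell_0$ the slot that contributes least to $\zeta$, we obtain
\[
\Delta\leq(L-1)(m-\zeta/L)-\textstyle\sum_r\Xi_r .
\]
Since $g\leq L-1$, the desired contradiction $\Delta\leq D$ follows from
\begin{equation}\label{eq:goal}
\sum_r\Xi_r\geq\begin{cases}g(1-\zeta/L),&\zeta\leq L,\\(L-1)(1-\zeta/L),&\zeta>L.\end{cases}
\end{equation}
The next section establishes this inequality.

\section{Proof of Inequality \eqref{eq:goal}}\label{sec:cost}

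We first consider a single receive antenna and omit the index $r$. We will use the following \emph{descent principle}. Let $\Phi$ be continuous on a compact set of profiles that contains $q^0$. Suppose that for every $q\neq q^0$ in the set there is another $q'\leq q$ in the set with $\Phi(q')\leq\Phi(q)$. Then $q^0$ minimizes $\Phi$. To see this, take a minimizer with the least coordinate sum.

\subsection{The Cost in One Slot}

Let $\kappa_\ell(q)$ be the dimension of the projection of $\Kb(q)$ onto the coordinates of the antennas in $\mc E_\ell(q_\ell)$. Clearly,
\begin{equation}\label{eq:kap}
\kappa_\ell(q)\geq n_\ell(q_\ell)Q-\gamma(q).
\end{equation}

\begin{lemma}\label{lem:local}
If $q_\ell>0$ and $\Wb(q)$ touches $\ell$, then $c(q)-c(q-\delta\one_{\{\ell\}})\geq\delta\kappa_\ell(q)$ for small $\delta>0$.
\end{lemma}
\begin{IEEEproof}
Let $w\in\mc W(q)$, and let $u$ and $\eps^{-q}Bu$ be integral. Then $wEu\in\IO$ for $E\in\mc B(q)$. We show that this also holds for $E\in\Gamma$.

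Write $M=(I\ \ \eps^{-q}B)=M_0Y$, where $M_0$ is a maximal square submatrix whose determinant has least valuation. The entries of $Y$ are ratios of maximal minors with denominator $\det M_0$. So $Y$ and its derivative $dY$ in direction $E$ are integral. Let $\tilde u$ be the integral vector obtained by stacking $-\eps^{-q}Bu$ and $u$. Then $Y\tilde u=0$, and $w\eps^qM_0$ is integral. Thus
\[
wEu=w\eps^q\,dM\,\tilde u=w\eps^qM_0\,dY\,\tilde u\in\IO .
\]

Now choose $w$ with $v(w_\ell)=-q_\ell$, and $\kappa_\ell(q)$ vectors $u_i$ whose reductions are independent on the active coordinates. The map $E\mapsto(wEu_i)_i$ modulo $\IO$ vanishes on $\Gamma+\mc B(q)$. For small $\delta$, it maps $\mc B(q-\delta\one_{\{\ell\}})$ onto $(\eps^{-\delta}\IO/\IO)^{\kappa_\ell(q)}$.
\end{IEEEproof}

\begin{lemma}\label{lem:dense}
Let $\beta=(e-Q)^+/((m+1)Q)$.
\begin{enumerate}
\item[(a)] If $0\leq\kappa\leq k$, or if $\kappa=1$ and $e<Q$, then
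\[
\Xi\geq c(q^{(m)})+\kappa\big(o(\one)-o(q^{(m)})\big)\geq0 .
\]
\item[(b)] If $k\leq0$, then $\Xi\geq\beta k$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Move from $q^{(m)}$ to $\one$ in stages $n=m+1,\dots,T$. Stage $n$ leads from $q^{(n-1)}$ to $q^{(n)}$ and raises one coordinate at a time; the slot being raised has $n$ active antennas. Then $\Xi-c(q^{(m)})$ is the total increase of $\frac mnc-(1-\frac mn)o$. Apply (F2), Lemma~\ref{lem:local}, \eqref{eq:kap}, and the descent principle to a segment of the path. The increase on the segment is at least the increase of $o$ times any lower bound on
\[
\psi=\tfrac mn\big(nQ-\gamma(q)\big)^+-1+\tfrac mn
\]
that is valid wherever the slot being raised is touched.

If $k\geq0$, then $\gamma(q)\leq mQ-k$ gives $\psi\geq k+(1-\frac mn)(mQ-k-1)\geq k$. If $e<Q$, then at touched points $\gamma(q)\leq L-1\leq(m+1)Q-2$. Hence $nQ-\gamma(q)\geq n-m+1$ and $\psi\geq1$. This proves (a), and (b) for $e<Q$.

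Let $e\geq Q$ and $k\leq0$. As long as $\gamma(q)<(m+1)Q$, we have $\psi\geq0$. On the rest of the path, minimizing over real $n$ gives
\[
\psi\geq-1+\frac{mQ}{\gamma(q)}\geq\frac{k}{(m+1)Q}.
\]
On that part $o$ increases by at most $e-Q$, because the Smith form of $\eps^{-q}B$ shows that $o(\one)-o(q)\leq o(q+\one)-o(q)\leq L-\gamma(q)$.
\end{IEEEproof}

\subsection{Critical Profiles}

A \emph{frame} of dimension $d$ and depth $\theta\in(0,1]$ is an integral $d\times L$ matrix $W$ such that $\bar W$ has rank $d$ and $\eps^{-\theta}WB$ is integral. Lifting a basis of $\Wb_r(\one)$ gives the \emph{full frame} of receive antenna $r$, which has dimension $d_r$ and depth $1$. For a frame with row space $\mc U$, define $o_{\mc U}$ and $\Wb_{\mc U}$ by using $\mc W(q)\cap\mc U$ in place of $\mc W(q)$. Then $o_{\mc U}(\theta\one)=d\theta$.

Fix a frame and an integer \emph{threshold} $\kappa\geq1$ that satisfies the hypothesis of Lemma~\ref{lem:dense}(a) and $\gamma(\theta\one)\leq mQ-\kappa$.

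\begin{definition}
A nonzero profile $q\leq\theta\one$ with support $\mc I$ is \emph{critical} if every $\ell\in\mc I$ is touched by $\Wb_{\mc U}(q)$ and has $\kappa_\ell(q)<\kappa$. For such $q$ we write
\[
b=\rk_{\mc I}\Wb_{\mc U}(q)\in[1\!:\!d],\qquad n=\max_{\ell\in\mc I}n_\ell(q_\ell).
\]
The \emph{rate} of a function $\Pi$ at $q$ is $(\Pi(q)-\Pi(q-\delta\one_{\mc I}))/\delta$ for small $\delta>0$. A \emph{majorant} is a nondecreasing, continuous, piecewise linear function $\Pi$ with $\Pi(0)=0$ whose rate at every critical profile is at least $b$.
\end{definition}

\begin{lemma}\label{lem:peel}
Every majorant satisfies $\Xi\geq\kappa(d\theta-\Pi(\one))$.
\end{lemma}
\begin{IEEEproof}
Let $\hat q=\min\{q^{(m)},\theta\one\}$. Since $\mc W(\theta\one)\cap\mc W(q^{(m)})=\mc W(\hat q)$, we have $o(\one)-o(q^{(m)})\geq d\theta-o_{\mc U}(\hat q)$. By Lemma~\ref{lem:dense}(a), it suffices to show that $\Phi=c+\kappa(\Pi-o_{\mc U})$ is nonnegative at $\hat q$.

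Let $0\neq q\leq\hat q$. If a slot in the support of $q$ is not touched by $\Wb_{\mc U}(q)$, lower that slot. If a touched slot has $\kappa_\ell(q)\geq\kappa$, lower that slot. Otherwise $q$ is critical, and we lower its whole support. By (F2) and Lemma~\ref{lem:local}, a small step of any of these kinds does not increase $\Phi$. The descent principle gives $\Phi(\hat q)\geq\Phi(0)=0$.
\end{IEEEproof}

\begin{lemma}\label{lem:crit}
Let $q$ be critical, and put $\lambda_i=iQ+e+1$.
\begin{enumerate}
\item[(a)] $|\mc I|\geq nQ+b-\kappa+1$ and $|\mc I|\geq Q+b$.
\item[(b)] If $d=e+\kappa$, then $b/|\mc I|\leq d/\lambda_n$.
\item[(c)] An antenna that lies in $\mc E_\ell(q_\ell)$ for one slot $\ell$ does so for at least $Q+1$ slots.
\item[(d)] Let $\gamma(\theta\one)\leq mQ-k'$ with $k'\geq\kappa$, and let $\Kb(\theta\one)$ vanish on the coordinates of a set $\mc A$ of antennas, possibly empty. Then, for $\ell\in\mc I$,
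\[
|\mc E_\ell(q_\ell)\cup\mc A|\leq m-1-(k'-\kappa+1)/Q .
\]
In particular, $|\mc E_\ell(q_\ell)\cup\mc A|\leq m-2$.
\item[(e)] If $\mc S\cap\mc I=\emptyset$, then $b\leq d-\rk_{\mc S}\bar W$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(a) The unit vectors outside $\mc I$ lie in $\Wb(q)$, so $\gamma(q)\leq|\mc I|-b$. With \eqref{eq:kap}, this gives the first bound. For the second, apply (F1) to an antenna that leads a slot with the largest $q_\ell$. That antenna leads at least $Q+1$ slots of $\mc I$, whence $\gamma(q)\geq Q$.

(b) If $\kappa\leq nQ+1$, then (a) and $b\leq d$ give $d|\mc I|\geq b(nQ+1-\kappa+d)=b\lambda_n$. Otherwise $\lambda_n<d$.

(c) This is (F1).

(d) Let $\mc C=\mc E_\ell(q_\ell)\cup\mc A$. If $|\mc C|<m$, add to $\mc C$ one further strong antenna. The vectors of $\Kb(\theta\one)\subseteq\Kb(q)$ supported on $\mc C$ form a space of dimension at least $|\mc C|Q-mQ+k'$. This space projects injectively onto the active coordinates, because no nonzero vector of $\Kb(\theta\one)$ is supported on a single strong antenna. Hence
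\[
\kappa-1\geq\kappa_\ell(q)\geq k'-\big(m-1-|\mc E_\ell(q_\ell)\cup\mc A|\big)^+Q .
\]

(e) Let $d'=\rk_{\mc S}\bar W$. After row operations over $\IO$, the first $d'$ rows of $W$ form an identity matrix on some $d'$ slots of $\mc S$, and the other rows vanish there. Every $w\in\mc W(q)\cap\mc U$ then has integral coefficients on the first $d'$ rows. These rows contribute nothing to $\overline{w\eps^q}$ on $\mc I$.
\end{IEEEproof}

\subsection{Summing over the Receive Antennas}

\emph{The case $m=2$}: By Lemma~\ref{lem:crit}(d), no profile is critical. For $k_r\geq1$, the full frame with $\kappa=k_r$ and $\Pi=0$ gives $\Xi_r\geq(e+1)k_r$. By Lemma~\ref{lem:dense}(b), this also holds for $k_r\leq0$. Thus $\sum_r\Xi_r\geq g$ by \eqref{eq:k}.

\emph{The case $m\geq3$, $e\geq Q$}: Here $L=mQ+e$. At a critical profile, $a\triangleq m-n$ lies in $[2\!:\!m-1]$, and $\zeta(\cdot)$ has rate at least $a|\mc I|$.

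Suppose first that $\zeta\leq L$. Let $\zeta_0=2(L-2Q+1)$. Then
\[
a\lambda_{m-a}-\zeta_0=(a-2)\big(L+1-(a+2)Q\big)\geq0 .
\]
For $k_r\geq1$, take the full frame with $\kappa=k_r$. By Lemma~\ref{lem:crit}(b), $d_r\zeta(q)/\zeta_0$ is a majorant. Since $\zeta_0\geq L+e-Q$, it follows that
\[
\Xi_r\geq\beta'k_r,\qquad\beta'\triangleq(e+1)(1-\zeta/\zeta_0).
\]
Using also $\zeta_0\leq(e+1)(m+1)Q$, we find $\beta'\geq\beta$. So the same bound holds for $k_r\leq0$, and \eqref{eq:k} gives $\sum_r\Xi_r\geq g(1-\zeta/\zeta_0)\geq g(1-\zeta/L)$.

Suppose now that $\zeta>L$. Let $\mu=mQ\beta/e\in[0,1)$, and note that
\[
(1-\mu)L=\frac{(mQ+e)^2}{(m+1)e}\geq\frac{4mQ}{m+1}\geq2Q .
\]
For $k_r\geq1$, take the full frame with $\kappa=1$. At a critical profile, parts (d) and (a) of Lemma~\ref{lem:crit} give $k_r\leq(a-1)Q$ and $|\mc I|\geq(L-aQ+k_r)b/d_r$. Furthermore,
\[
a(L-aQ+k)\geq L(1+\mu k/Q),\qquad0\leq k\leq(a-1)Q .
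\]
Indeed, both sides are linear in $k$. At $k=0$ we have $a(L-aQ)\geq\zeta_0-a\geq L$ if $a=2$. For larger $a$, the difference $a(L-aQ)-L=(a-1)L-a^2Q$ is at least $((a-1)(a+2)-a^2)Q\geq0$, since $L\geq(a+2)Q$. At $k=(a-1)Q$ the inequality reads $(a-1)(1-\mu)L\geq aQ$.

Thus $d_r\zeta(q)/(L(1+\mu k_r/Q))$ is a majorant, and
\[
\Xi_r\geq\frac{d_r}{1+\mu k_r/Q}\Big(\frac{\mu k_r}Q+1-\frac\zeta L\Big).
\]
The first factor is at least $e/m$, and $\Xi_r\geq0$. Therefore
\[
\Xi_r\geq\beta k_r+\frac em\Big(1-\frac\zeta L\Big),
\]
which also holds for $k_r\leq0$. Summing over $r$ and using $\sum_rk_r>0$ and $Re<m(L-1)$ yields \eqref{eq:goal}.

\emph{The case $m\geq3$, $e<Q$}: Now $\Xi_r\geq0$ for all $r$ by Lemma~\ref{lem:dense}(a), which settles $\zeta>L$. The next lemma settles $\zeta\leq L$ and completes the proof of Proposition~\ref{pro:conv}.

\begin{lemma}\label{lem:small}
Let $m\geq3$, $e<Q$, and $\Lh=mQ+e\geq L$. Then $\sum_r\Xi_r\geq g(1-\zeta/\Lh)$.
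\end{lemma}
\begin{IEEEproof}See Appendix C.\end{IEEEproof}

\section*{Appendix A:\, Proof of Lemma \ref{lem:reg}}

We take $x=\one$. For $j\in[1\!:\!L-1]$, let $\phi_j=(\exp(2\pi ij\ell/L))_{\ell}$. The linear forms $X_{t,j}=\sum_\ell\phi_{j,\ell}\xi_{t,\ell}$ are independent. The rows of $W_r$ will be the $\phi_j$ with $j$ in a set $\mc J_r$, of size $e+1$ for $r\leq\Ra$ and of size $e$ otherwise. Every $u_{r,t}$ is the first unit vector.

It suffices to make \eqref{eq:tan} onto at some $Z$ that satisfies the linear equations $W_rB_r(\one)=0$ for all $r$ and $B_r(\one)u_r=0$ for $r\leq\Ra$. A small generic perturbation within their solution space then has the required ranks and keeps the map onto. We let $Z_{r,t}$ have first column $a_{r,t}$ and all other columns zero. Any $a_{r,t}$ not specified below is zero.

For $r\leq\Ra$, take $a_{r,1}=\one$, $a_{r,m}=-\one$, $s_{r,1}=u_{r,1}$, and $s_{r,t}=0$ for $t>1$. Let the sets $\mc J_r$, $r\leq\Ra$, partition a set $\mc J$ of size $\Na$. The corresponding components of \eqref{eq:tan} are equivalent to
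\begin{equation}\label{eq:roots}
X_{1,j},\quad X_{m,j},\qquad j\in\mc J .
\end{equation}
For $r>\Ra$, every $s_{r,t}$ is the first unit vector.

\emph{The case $R'\geq m$}: Choose any $\mc J$. List the indices $j$ in order, writing each $m-2$ times if $j\in\mc J$ and $m$ times otherwise. By \eqref{eq:count}, the list has at least $R'e$ terms. Deal its first $R'e$ terms cyclically to the $R'$ remaining sets $\mc J_r$. No set receives an index twice. Let the $a_{r,t}$ be generic multiples of $\one$. For each $j$, we have added at most $m-2$ or $m$ generic forms in $X_{1,j},\dots,X_{m,j}$, according as $j\in\mc J$ or not. So all the forms are independent.

\emph{The case $R'=m-1$}: Let $\sigma=(m-1)(L-1-e)\geq1$. By \eqref{eq:count}, $\sigma<\Na$ and $2\Na\leq L-1+\sigma$. We can therefore choose $\mc J$ to avoid the even numbers in $[2\!:\!L-\sigma]$. Cut $[L-\sigma\!:\!L-1]$ into $m-1$ consecutive intervals of equal length. For $r=\Ra+i$, let $\mc J_r$ be the complement in $[1\!:\!L-1]$ of the $i$th interval. Take $a_{r,i}=\one$, and take $a_{r,i+1}=\one$ if $i<m-1$ and $a_{r,m}=\phi_1$ if $i=m-1$. The last choice is admissible because $L-1\notin\mc J_R$.

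The resulting forms are $X_{i,j}+X_{i+1,j}$ for $i<m-1$, and $X_{m-1,j}+X_{m,j+1}$. Regard them as edges of the disjoint paths $X_{1,j},\dots,X_{m-1,j},X_{m,j+1}$. A path has all its edges only if $j<L-\sigma$, and then one of $j$ and $j+1$ lies outside $\mc J$. Thus each connected component contains at most one of the variables \eqref{eq:roots}, and again all the forms are independent.

\section*{Appendix B:\, Proof of Lemma \ref{lem:arc}}

Let $\Sigma(x)=I+B(x)B(x)^{\mathrm H}$, and let $J(s)$ be the matrix of $\xi\mapsto B(\xi)s$. At points $x$ where no $f\in\mathfrak F$ vanishes, let $H(x)$ be the matrix of the Hermitian form $\sum_f|df_x(\xi)/f(x)|^2$, and set
\[
V(x,s)=\frac{\det\big(\Sigma(x)+J(s)H(x)^{-1}J(s)^{\mathrm H}\big)}{\det\Sigma(x)} .
\]
Let $V^*(P)$ be its supremum over $\|x\|\leq P$ and $\|s\|\leq1$. This is finite because $H(x)^{-1}\preceq P^2I$, and it is at least $1$. It is a semialgebraic function, so $V^*(P)\asymp P^{2\Delta}$ as $P\to\infty$ for some $\Delta\geq0$ \cite{BCR}. Below, $c$ denotes positive constants that depend only on $Z$ and the dimensions.

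\emph{Proof of (a)}: Assume first that $\|\mathsf x\|\leq P$, where $P\geq2$. The product of all $f\in\mathfrak F$ has a partial derivative that is a nonzero constant. By Cauchy's inequality, its modulus exceeds $1/c$ somewhere in every unit ball. So we can assign to each $x$, measurably, a point $x'$ with $\|x'-x\|\leq1$ and $P^{-c}\leq|f(x')|\leq P^c$ for all $f$.

Quantize the log-modulus and the phase of every $f(x')$ with a small fixed step. This splits the inputs into $O((\log P)^c)$ classes. For each class, fix one of its assigned points $x^0$. Then $\|\iota(x')\|\leq1/4$ throughout the class, where
\[
\iota(x)\triangleq\big(f(x)/f(x^0)-1\big)_{f\in\mathfrak F}.
\]
Revealing the class increases the mutual information by at most $O(\log\log(2P))$, so we may condition on it. The matrices $\Sigma(x)$ and $\Sigma(x')$ are comparable within constant factors. Also, $\det\Sigma$ is the product over $r$ of one plus the sum of the squared moduli of the minors of $B_r$. Hence $h(\mathsf y\,|\,\mathsf x)=\log\det\Sigma(x^0)+O(1)$.

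Consider the compact star-shaped set
\[
\mc Y=\{B(x)s+\eta:\|\iota(x)\|\leq1/4,\ \|(s,\eta)\|\leq1/2\}
\]
and its gauge $|\cdot|_{\mc Y}$. Writing $\mathsf y=B(\mathsf x')\mathsf s+(B(\mathsf x-\mathsf x')\mathsf s+\mathsf n)$ shows that $|\mathsf y|_{\mc Y}\leq c\|(\mathsf s,\mathsf n)\|$. Comparison with the density $\exp(-|y|_{\mc Y}^2)/((RL)!\vol\mc Y)$ gives $h(\mathsf y)\leq\log\vol\mc Y+O(1)$.

The map $(x,s,\eta)\mapsto(\iota(x),s,\eta)$ embeds its domain as a closed complex submanifold of a Euclidean space. Let $\mc M$ be the part where $\|\iota(x)\|<1/2$ and $\|(s,\eta)\|<1$. Its volume is the sum of the volumes of its projections onto the coordinate subspaces of the same dimension, counted with multiplicity. These projections are bounded, and by B\'ezout's theorem so is the number of regular preimages of a point. Thus $\vol\mc M\leq c$.

The map $B(x)s+\eta$ is a holomorphic submersion. Its fiber over any $y\in\mc Y$ passes through the center of a ball of radius $1/4$ whose intersection with the manifold lies in $\mc M$. By Lelong's inequality \cite{Chi}, a closed complex submanifold through the center of a ball has at least as much volume in the ball as a linear subspace of the same dimension. So each such fiber has volume at least $1/c$ in $\mc M$. On $\mc M$, the metric induced by $\iota$ is comparable to $H(x)$, and $\|x\|\leq3P$. The normal Jacobian of the submersion is therefore at most $c\det\Sigma(x^0)V^*(3P)$. The coarea formula \cite{Fed} gives $\vol\mc Y\leq c\det\Sigma(x^0)V^*(3P)$, and we conclude that
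\[
I(\mathsf x;\mathsf y)\leq2\Delta\log P+O(\log\log(2P)).
\]

Under the average power constraint, reveal $\mathsf j=\lceil\log_2(2+\|\mathsf x\|)\rceil$ and apply this bound with $P=2^{\mathsf j}$. Since $\mathbb E\,\mathsf j\leq\frac12\log_2\rho+O(1)$, the entropy of $\mathsf j$ is $O(\log\log\rho)$. Jensen's inequality now gives (a).

\emph{Proof of (b)}: Given an arc, choose $TL$ of the covectors $\xi\mapsto df_x(\xi\circ x)/f(x)$ whose determinant has least valuation, and let $Y$ be their matrix. The other covectors are integral combinations of these. So $\Lambda=Y^{-1}\IO^{TL}$, and in the coordinates $\xi$ the form $H$ is comparable to $Y^{\mathrm H}Y$ as $\eps\downarrow0$. Up to bounded factors, $V(x,s)$ is then the ratio of the Gram determinants of $(I\ \ B\ \ GY^{-1})$ and $(I\ \ B)$. By the Cauchy--Binet formula, it has order $\eps^{-2\varphi(x,s,0)}$.

Rescaling the slots, we get $V(\eps^{-q}x,s)\asymp\eps^{-2\varphi(x,s,q)}$ for rational $q$. A bounded rescaling of $s$ changes $V$ by a bounded factor. Comparison with $V^*$ proves (b).

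\emph{Proof of (c)}: By semialgebraic choice \cite{BCR}, there is a semialgebraic curve with $\|x(\eps)\|\leq1$, $\|s(\eps)\|\leq1$, and $V(x/\eps,s)\geq V^*(1/\eps)/2$. Its coordinates are convergent Puiseux series for small $\eps>0$. It is thus an arc with $\varphi(x,s,\one)=\Delta$. Let $a_\ell=\min_tv(x_{t,\ell})\geq0$. Since $\mc L(q)$ shrinks as $q$ grows,
\[
\varphi(\eps^{-a}x,s,\one)=\varphi(x,s,\one+a)\geq\Delta .
\]
By (b), equality holds, and $(\eps^{-a}x,s)$ is the required arc.

\section*{Appendix C:\, Proof of Lemma \ref{lem:small}}

The difficulty comes from many slots in which one and the same antenna is active alone. We first bound the loss that these slots cause, and then recover it using Lemma~\ref{lem:cover}.

Let $j_0=\lfloor(m-1)(e+1)/m\rfloor+1$. Let $\omega=1/2$ if $m\geq5$, and $\omega=0$ otherwise. Call a set $\mc N$ of $Q+j_0$ slots \emph{solitary} if all its slots are led by a single antenna $t_{\mc N}$ and by no other. For such a set, define
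\[
\theta_{\mc N}(q)=\min_{\ell\in\mc N}\min\{q_\ell,q^{(1)}_\ell\}.
\]
Let $\Upsilon_{\mc N}(q)$ be $\omega$ times the total length of the set of pairs $(\ell,\nu)$ with $\ell\notin\mc N$, $0<\nu\leq q_\ell$, $n_\ell(\nu)\leq m-2$, and $\mc E_\ell(\nu)\neq\{t_{\mc N}\}$. Finally, let
\[
\Psi(q)=\max_{\mc N}\big(Q\theta_{\mc N}(q)-\Upsilon_{\mc N}(q)\big)^+,\qquad\Psi=\Psi(\one),
\]
where the maximum is $0$ if no solitary set exists.

\emph{Step 1}: We show that if $k_r\geq1$, then
\begin{equation}\label{eq:s1}
\Xi_r\geq k_rd_r\big(1-(\zeta+\Psi)/\Lh\big).
\end{equation}
Take the full frame with $\kappa=k_r$, and write $d=d_r$. The function $\zeta(q)+\Psi(q)$ is the maximum of the nondecreasing functions $\zeta(\cdot)$ and $\zeta(\cdot)+Q\theta_{\mc N}-\Upsilon_{\mc N}$. By Lemma~\ref{lem:peel}, it suffices to show that it has rate at least $\Lh b/d$ at each critical $q$. Sets $\mc N\not\subseteq\mc I$ can be ignored, since $\theta_{\mc N}$ then vanishes at and below $q$.

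If $2\leq n\leq m-2$, each remaining function has rate at least $(m-n-\omega)|\mc I|+\omega Q$. By Lemma~\ref{lem:crit}(b), it is enough that
\begin{equation}\label{eq:lam}
(m-n-\omega)\lambda_n+\omega Q\geq\Lh .
\end{equation}
For $m=4$, this reads $2\lambda_2\geq\Lh$. For $m\geq5$, it follows from $n(m-n-\frac12)+\frac12\geq m$, which holds at $n=2$ and $n=m-2$, and hence in between.

If $n=1$ and at least two different antennas are active on $\mc I$, then $|\mc I|\geq2Q$ by Lemma~\ref{lem:crit}(c). The rate is at least $2(m-1-\omega)Q\geq(m+1)Q\geq\Lh$.

If only one antenna is active on $\mc I$, write $|\mc I|=Q+j$. Then $b\leq j$ by Lemma~\ref{lem:crit}(a). For $j<j_0$, we have $mj\leq(m-1)(e+1)$, and the rate is
\[
(m-1)(Q+j)\geq j\Lh/(e+1)\geq\Lh b/d .
\]
For $j\geq j_0$, solitary sets $\mc N\subseteq\mc I$ exist, and all of them have $\Upsilon_{\mc N}(q)=0$ and $\theta_{\mc N}(q)=\min_{\ell\in\mc N}q_\ell>0$. The rate is then $(m-1)|\mc I|+Q\geq mQ+(m-1)j_0\geq\Lh$. This proves \eqref{eq:s1}.

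By \eqref{eq:k}, the number $\sigma\triangleq g/\sum_{r:k_r\geq1}k_rd_r$ lies in $(0,1]$. If $\Psi=0$, the lemma follows from \eqref{eq:s1} and $\Xi_r\geq0$. So assume that $\Psi>0$. Fix a maximizing $\mc N$ at $q=\one$, and put $t_1=t_{\mc N}$ and $\theta=\theta_{\mc N}(\one)>0$. Then $\Psi=Q\theta-\Upsilon_{\mc N}(\one)$.

\emph{Step 2}: Let $\mc A$ consist of $t_1$ and every $t\neq t_1$ for which at least $Q$ slots satisfy
\[
\alpha_{t,\ell}<\theta\quad\text{and}\quad\alpha_{t,\ell}<\alpha_{t',\ell}\ \text{ for all }t'\notin\{t,t_1\}.
\]
Suppose that $u$ and $\eps^{-\theta}B_ru$ are integral. The slots in $\mc N$ force $u_{t_1}\in\eps^\theta\IO^Q$. The slots just described then force $\bar u_t=0$. So $\Kb_r(\theta\one)$, and with it $\Kb_r(\one)$, vanishes on $\mc A$.

If $|\mc A|\geq m-1$, then adding a strong antenna to $\mc A$ where necessary shows that $\gamma_r(\one)\geq mQ$ for all $r$. This contradicts $\sum_rk_r>0$. Hence $|\mc A|\leq m-2$. Set $M=m$ if $|\mc A|=m-2$, and $M=m/2$ otherwise, so that $M(m-1-|\mc A|)\geq m$.

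Let $\mc S$ be the set of slots led by some antenna outside $\mc A$, and let $d'_r=\rk_{\mc S}\Wb_r(\one)$. Lemma~\ref{lem:cover} and integrality give $\sum_rd_r'\geq D+1-|\mc A|(L-1)$. Since $D\geq(m-1)(L-1)$,
\begin{equation}\label{eq:s2}
M\textstyle\sum_rd'_r-(D+1)\geq L-1\geq g .
\end{equation}

\emph{Step 3}: We show that for every $r$,
\begin{equation}\label{eq:s3}
\Xi_r\geq(Md'_r-e)\Psi/\Lh .
\end{equation}
We may assume that $Md'_r>e$, which implies $d'_r+j_0\geq e+1$. Select $d'_r$ rows of the full frame whose reductions are independent on $\mc S$, and regard them as a frame of depth $\theta$. The left kernel of the columns of $t_1$, restricted to $\mc N$, supplies $j_0$ further vectors of $\Wb_r(\theta\one)$. They are supported on $\mc N$, which is disjoint from $\mc S$. Thus $\gamma_r(\theta\one)\leq mQ-1$, and we may use the threshold $\kappa=1$.

Let $q$ be critical. Suppose that each slot of $\mc I$ has at most one active antenna besides $t_1$. By Lemma~\ref{lem:crit}(c), all these antennas lie in $\mc A$. Then $\mc I\cap\mc S=\emptyset$, and Lemma~\ref{lem:crit}(e) gives $b=0$, which is impossible. So some slot $\ell$ has two active antennas other than $t_1$. By Lemma~\ref{lem:crit}(d), $m\geq5$ and hence $\omega=1/2$.

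At least $2Q$ slots $\ell'\in\mc I$ have $\mc E_{\ell'}(q_{\ell'})\neq\{t_1\}$. Otherwise, their rows of $B_r$ would annihilate an integral $u$ with $\bar u\neq0$ supported on those two antennas. The other rows impose no condition on such a $u$, so we would have $\bar u\in\Kb_r(q)$ and $\kappa_\ell(q)\geq1$.

These $2Q$ slots lie outside $\mc N$, because $q\leq\theta\one$, and each has at most $m-2$ active antennas. So $\Upsilon_{\mc N}$ has rate at least $Q$, and $d'_r\Upsilon_{\mc N}/Q$ is a majorant. Lemma~\ref{lem:peel} gives $\Xi_r\geq d'_r\Psi/Q\geq Md'_r\Psi/\Lh$.

\emph{Step 4}: We show that if $k_r\geq1$, then
\begin{equation}\label{eq:s4}
\Xi_r\geq k_rd_r\Big(1-\frac{\zeta+\Psi}\Lh\Big)+(Md'_r-d_r)\frac\Psi\Lh .
\end{equation}
Omit the index $r$. By \eqref{eq:s1}, we may assume that $Md'>d$. Take the full frame with $\kappa=k$. Let $\tau=(Md'-2d)^+$ and
\[
\Pi(q)=\frac1\Lh\bigg(d\,\zeta(q)-\frac{\tau Q}{|\mc N|}\sum_{\ell\in\mc N}\min\{q_\ell,\theta\}\bigg).
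\]
The number $p=(m-1)d-\tau$ satisfies $p\geq\max\{d,\,m(d-d')\}$, and also $p\geq md/2$ if $M=m/2$. In particular, $\Pi$ is nondecreasing. To see that it is a majorant, we check that each slot of a critical profile contributes at least $b/|\mc I|$ to the rate.

A slot with $i\geq2$ active antennas contributes $(m-i)d/\Lh$. This is at least $d/\lambda_i\geq b/|\mc I|$ by \eqref{eq:lam} and Lemma~\ref{lem:crit}(b).

A slot with one active antenna contributes at least $p/\Lh$. If $M=m/2$ and $n\geq2$, then $p/\Lh\geq d/\lambda_2\geq b/|\mc I|$. In the other cases all active antennas lie in $\mc A$, by Lemma~\ref{lem:crit}(d) if $M=m$ and by Lemma~\ref{lem:crit}(c) if $n=1$. Then $\mc I\cap\mc S=\emptyset$. With $d''=d-d'$, parts (a) and (e) of that lemma give
\[
\frac b{|\mc I|}\leq\frac{d''}{Q+d''}\leq\frac{\max\{md'',e\}}\Lh\leq\frac p\Lh .
\]
Finally, $\Psi\leq Q\theta$ gives $\Lh\,\Pi(\one)\leq d\zeta-(Md'-2d)\Psi$. Lemma~\ref{lem:peel} now yields \eqref{eq:s4}.

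\emph{Step 5}: For $k_r\geq1$, average \eqref{eq:s4} and \eqref{eq:s3} with weights $\sigma$ and $1-\sigma$. For the other $r$, use \eqref{eq:s3}. Summing over $r$, we obtain
\[
\sum_r\Xi_r\geq g\Big(1-\frac{\zeta+\Psi}\Lh\Big)+\frac\Psi\Lh\Big(M\sum_rd'_r-Re-\sigma\sum_rk_r^+\Big).
\]
Since $\sigma\sum_rk_r^+\leq g/(e+1)\leq k_0=D+1-Re$, the last bracket is at least $g$ by \eqref{eq:s2}. The terms containing $\Psi$ therefore have a nonnegative sum, which proves the lemma.

\end{document}
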